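\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\s}{{}^{\sigma}\!}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{Cassels' pairing from a single cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fisher, Schaefer and Stoll showed that a product of Hilbert symbols
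introduced by Cassels computes the Cassels-Tate pairing between the
$m$-Selmer group and the $2$-Selmer group of an elliptic curve. We give a
simpler proof, by writing down the $2$-cocycle required by the original
definition of the Cassels-Tate pairing.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In \cite{Ca2}, Cassels attached a product of Hilbert symbols to any two
elements of the $2$-Selmer group of an elliptic curve $E$ over a number
field $K$. Swinnerton-Dyer \cite{SD} later allowed the first element to lie
in the $m$-Selmer group. Cassels expected his product to agree with the
Cassels-Tate pairing, and this was proved, for every $m$, by Fisher, Schaefer
and Stoll \cite[Theorem 5.2]{FSS}. Here we give a simpler proof of their
theorem.

We know of two earlier proofs. Each begins by exchanging the original,
homogeneous space, definition of the Cassels-Tate pairing for another one.
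The proof in \cite{FSS} uses the Weil-pairing definition. It lifts the first
element to a $2m$-covering, using a local-global principle for $H^2(K,E[2])$,
and converts the resulting local cup products into Hilbert symbols through a
diagram in four parts. (Fisher and Newton \cite{FN} follow a similar route
for odd primes.) The proof of Shukla and Stoll \cite{SS}, for $m=2$, uses the
Albanese-Albanese definition. It computes a $3$-cocycle case by case and
trivialises it by means of points on conics.

We keep the original definition. It asks for a $2$-cocycle of rational
functions on a genus one curve, with prescribed divisors. Our observation is
that suitable products of the three functions in Cassels' formula already
form such a cocycle (Lemma~\ref{global}). Its local invariants are Cassels'
Hilbert symbols, by the projection formula (Lemma~\ref{local}). These two
lemmas are the entire proof that the pairings agree. They involve no higher
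covering, no local-global principle for $H^2(K,E[2])$, no $3$-cocycle and no
equations for the curve. The theorem in \cite{FSS} includes two further
expressions for the pairing. One more coboundary computation
(Lemma~\ref{cover}) recovers these too, so we never need to quote a
comparison between definitions.

Sections~\ref{defns} and~\ref{cassels} recall the pairings. In
Section~\ref{cocycle} we construct the cocycle and prove the three lemmas,
and in Section~\ref{main} we deduce the theorem.

The ingredients have appeared before. The closest construction is that of
Creutz and Viray \cite{CV}, who corestrict quaternion algebras
$(\ell,x-\theta)$ to obtain Brauer classes on hyperelliptic curves, identify
these classes by a cocycle computation, and apply them to the Cassels-Tate
pairing; see \cite{W} for elliptic curves with rational $2$-torsion. Our
cocycle represents an algebra of the same kind, with Cassels' functions in
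place of $x-\theta$. Quaternion algebras are inserted into the homogeneous
space definition to obtain other formulae by Fisher \cite{F}, following
Donnelly, and in characteristic~$2$ by A.~Shukla \cite{Sh}. The
identity~\eqref{sum} below is a form of \cite[Lemma 4.3]{FSS}, and it is used
together with corestriction in \cite{SS}. The functions $t_T$ in
Lemma~\ref{cover} are used as in \cite[Theorem 2.3]{S},
\cite[Lemma 5.1]{FSS} and \cite[Lemma 1.2]{FN}.

\section{Three definitions of the Cassels-Tate pairing}
\label{defns}

Let $G=\Gal(\Kbar/K)$. For each place $v$ we embed $\Kbar$ in $\Kbar_v$, so
that $G_v=\Gal(\Kbar_v/K_v)$ is a subgroup of $G$. Cochains are continuous
and inhomogeneous, $d$ is the coboundary operator, and a cochain keeps its
name when restricted to $G_v$. We write $\inv_v$ for the invariant in $\Q/\Z$
of a $2$-cocycle of $G_v$ with values in $\Kbar_v^\times$, and identify
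$\frac12\Z/\Z$ with $\mu_2$. Divisors are taken over $\Kbar$.

Fix $m\ge2$ and Selmer elements $a\in S^m(K,E)$ and $a'\in S^2(K,E)$. Let $C$
be an $m$-covering of $E$ representing $a$. It is a torsor under $E$ with
points over every $K_v$, and we identify $\Pic^0(C)$ with $E(\Kbar)$. Let
$\xi\in Z^1(G,E[2])$ represent $a'$.

The original definition is as follows; see \cite[\S3]{Ca1} or
\cite[\S3.1]{PS}. Choose a $1$-cochain $\Xi$ with values in $\Div^0(C)$ and a
cocycle $\phi\in Z^2(G,\Kbar(C)^\times)$ such that
\begin{equation}
\label{lift}
[\Xi_\sigma]=\xi_\sigma \quad\text{for all }\sigma\in G,
\qquad \divv\phi=d\Xi .
\end{equation}
For each $v$ choose $P_v\in C(K_v)$ away from the zeros and poles of the
functions $\phi_{\sigma,\tau}$. Then
\begin{equation}
\label{CT}
\langle a,a'\rangle_{\rm CT}=\sum_v\inv_v\phi(P_v).
\end{equation}
Almost all terms vanish, and the sum is independent of the choices.

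The other two expressions in \cite{FSS} use the cup product $\cup_e$ induced
by the Weil pairing $e_2$. They play no part in the comparison of~\eqref{CT}
with Cassels' pairing. For the first, the Weil-pairing definition, one
chooses $\gamma\in Z^1(G,E[2m])$ such that $2\gamma$ represents $a$, which is
possible by \cite[Lemma 5.1]{Ca1}, and points $Q_v\in E(\Kbar_v)$ with
$d(2Q_v)=2\gamma$ on $G_v$. Then
\begin{equation}
\label{one}
\langle a,a'\rangle_1=\sum_v\inv_v\big((dQ_v-\gamma)\cup_e\xi\big).
\end{equation}
For the second one chooses a $2$-covering $\pi:D\to C$ over $K$. This means
that $D$ is a torsor under $E$ and $\pi(Q+X)=2Q+\pi(X)$ for $Q\in E$ and
$X\in D$. One also chooses $X_v\in D(\Kbar_v)$ with $\pi(X_v)\in C(K_v)$. The
cocycle $dX_v:\sigma\mapsto\s X_v-X_v$ takes values in $E[2]$, and
\begin{equation}
\label{two}
\langle a,a'\rangle_2=\sum_v\inv_v(dX_v\cup_e\xi).
\end{equation}

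\begin{proposition}
\label{onetwo}
Every sum of the form~\eqref{one} is a sum of the form~\eqref{two}.
\end{proposition}

\begin{proof}
We reverse the argument of \cite[Proposition 2.4]{FSS}. With the sign
convention used there, $C$ has a $\Kbar$-point $O_C$ with $dO_C=-2\gamma$.
(The opposite convention replaces $a$ by $-a$, which does not
affect~\eqref{CT} since $2a'=0$.) Let $D$ be the torsor having a
$\Kbar$-point $O_D$ with $dO_D=-\gamma$. Then $\pi(Q+O_D)=2Q+O_C$ defines a
$2$-covering over $K$. The point $X_v=Q_v+O_D$ has $dX_v=dQ_v-\gamma$, and
$\pi(X_v)$ is $K_v$-rational because $2\,dX_v=0$.
\end{proof}

\section{Cassels' pairing}
\label{cassels}

Let $\Delta$ be the set of the three points of order $2$ on $E$. For a Galois
module $N$, let $N^\Delta$ be the module of families $x=(x_T)_{T\in\Delta}$
in $N$, with action $(\s x)_{\sigma T}=\s(x_T)$. A family fixed by the Galois
group is called \emph{equivariant}. The equivariant families in $\Kbar$ form
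a cubic \'etale $K$-algebra $A$.

The class $a'$ is represented in the usual way by an element $M\in A^\times$,
which is determined up to squares by
\begin{equation}
\label{M}
\s\sqrt{M_T}\big/\sqrt{M_T}=e_2(\xi_\sigma,T)
\quad\text{for all $T\in\Delta$ and all $\sigma\in G$ fixing $T$.}
\end{equation}
The class $a$ enters through an equivariant family $f=(f_T)$ in
$\Kbar(C)^\times$ with
\begin{equation}
\label{f}
\divv f_T=2\calD_T,\qquad [\calD_T]=T .
\end{equation}
The family of divisors $(\calD_T)$ is then equivariant as well. Such
functions are constructed in \cite{Ca2} for $m=2$ and in \cite{SD} in
general. In \cite{FSS} their product is also required to be a square in
$K(C)$. We shall not need this condition.

Choose $P_v\in C(K_v)$ away from the zeros and poles of the $f_T$. Writing
$(~,~)_L$ for the quadratic Hilbert symbol of a local field $L$, Cassels'
pairing is
\begin{equation}
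\label{Cas}
\langle a,a'\rangle_{\rm Cas}
=\prod_v\ \prod_{T\in G_v\backslash\Delta}\big(f_T(P_v),M_T\big)_{K_v(T)},
\end{equation}
where $T$ runs over representatives for the $G_v$-orbits in $\Delta$.

\section{The main cocycle}
\label{cocycle}

We write the entries of $\lambda\in\Z^\Delta$ as $\lambda(T)$. For
$\sigma\in G$ define $n_\sigma\in\Z^\Delta$ by
\[
e_2(\xi_\sigma,T)=(-1)^{n_\sigma(T)},\qquad n_\sigma(T)\in\{0,1\}.
\]
If $\xi_\sigma=0$ then $n_\sigma=0$. Otherwise $n_\sigma(T)=1$ exactly for
the two points $T\ne\xi_\sigma$ of $\Delta$, and their sum is $\xi_\sigma$.
In both cases
\begin{equation}
\label{sum}
\sum_{T\in\Delta}n_\sigma(T)\,T=\xi_\sigma .
\end{equation}
Since $\xi$ is a cocycle, $n_{\sigma\tau}$ is the remainder of
$n_\sigma+\s n_\tau$ on division by $2$. Hence
\begin{equation}
\label{carry}
dn=2c,\qquad\text{where}\quad
c_{\sigma,\tau}(T)=n_\sigma(T)\,n_\tau(\sigma^{-1}T).
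\end{equation}
As $\Z^\Delta$ is torsion-free, $c$ is a $2$-cocycle.

For a multiplicative Galois module $N$ there is a Galois equivariant pairing
\[
N^\Delta\times\Z^\Delta\to N,\qquad
(x,\lambda)\mapsto x^\lambda=\prod_{T\in\Delta}x_T^{\lambda(T)} .
\]
We write $\cup$ for the corresponding cup product. Each equivariant family
$x$ thus gives a $2$-cocycle $x^c=x\cup c$ with values in $N$. The cocycle of
the title is $f^c$.

\begin{lemma}
\label{global}
For any $f$ and $P_v$ as in Section~\ref{cassels} we have
\[
\langle a,a'\rangle_{\rm CT}=\sum_v\inv_v\big(f(P_v)^c\big).
\]
\end{lemma}

\begin{proof}
Put $\Xi_\sigma=\sum_T n_\sigma(T)\calD_T$. Then $[\Xi_\sigma]=\xi_\sigma$
by~\eqref{f} and~\eqref{sum}. By~\eqref{carry} and the equivariance of
$(\calD_T)$,
\[
(d\Xi)_{\sigma,\tau}=\sum_T 2c_{\sigma,\tau}(T)\calD_T
=\divv\big(f^{c_{\sigma,\tau}}\big).
\]
So $\Xi$ and $\phi=f^c$ satisfy~\eqref{lift}, and the formula is the
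definition~\eqref{CT}.
\end{proof}

To evaluate the terms we use three textbook facts about a finite extension
$L/K_v$.
\begin{enumerate}
\item[(a)] Corestriction is the norm in degree $0$, and satisfies the
projection formula $\cores(x)\cup y=\cores(x\cup\res y)$ on cohomology
\cite[Proposition 1.5.3]{NSW}.
\item[(b)] Corestriction from the Brauer group of $L$ to that of $K_v$
preserves invariants \cite[Corollary 7.1.4]{NSW}. For archimedean $v$ this is
trivial.
\item[(c)] For $y,z\in L^\times$, the symbol $(y,z)_L$ is the invariant of
the standard cocycle of the quaternion algebra, which sends $(\sigma,\tau)$
to $y$ if both $\sigma$ and $\tau$ move $\sqrt z$, and to $1$ otherwise
\cite[XIV, \S\S1--2]{Se}.
\end{enumerate}

\begin{lemma}
\label{local}
For every $G_v$-equivariant family $b$ in $\Kbar_v^\times$ we have
\[
\inv_v(b^c)=\prod_{T\in G_v\backslash\Delta}(b_T,M_T)_{K_v(T)} .
\]
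\end{lemma}

\begin{proof}
Both sides are homomorphisms in $b$, so we may assume that $b$ equals $1$
outside the orbit of a single point $T$. Let $L=K_v(T)$, and let $b'$ be the
family with entry $b_T$ at $T$ and $1$ elsewhere. Then $b'$ is fixed by
$\Gal(\Kbar_v/L)$ and its norm is $b$. By (a) and (b), the invariant of
$b\cup c$ over $K_v$ equals that of $b'\cup\res c$ over $L$.
By~\eqref{carry} the latter cocycle is
\[
(\sigma,\tau)\mapsto b_T^{\,n_\sigma(T)\,n_\tau(T)} .
\]
By~\eqref{M} the exponent is $1$ exactly when both $\sigma$ and $\tau$ move
$\sqrt{M_T}$. So by (c) the invariant is $(b_T,M_T)_L$.
\end{proof}

Lemmas~\ref{global} and~\ref{local} already show that
$\langle a,a'\rangle_{\rm Cas}=\langle a,a'\rangle_{\rm CT}$. The next lemma
serves only to bring in the expressions \eqref{one} and~\eqref{two}.

\begin{lemma}
\label{cover}
Let $\pi:D\to C$ be a $2$-covering over $K$. After multiplying $f$ by a
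suitable element of $A^\times$, we have
\[
\inv_v(dX\cup_e\xi)=\inv_v\big(f(P)^c\big)
\]
for all $v$ and all $X\in D(\Kbar_v)$ such that $P=\pi(X)$ is $K_v$-rational
and is not a zero or pole of any $f_T$.
\end{lemma}

\begin{proof}
Over $\Kbar$ the map $\pi$ becomes multiplication by $2$, so $\pi^*\calD_T$
has class $2T=0$. By Hilbert's Theorem 90, applied over $K(T)$ for one $T$ in
each $G$-orbit, there is an equivariant family $t$ in $\Kbar(D)^\times$ with
$\divv t_T=\pi^*\calD_T$. The quotients $t_T^2/(f_T\circ\pi)$ are constant
and form an element of $A^\times$, which we absorb into $f$. Then
\[
t_T^2=f_T\circ\pi,\qquad t_T(S+X)=e_2(S,T)\,t_T(X)\quad\text{for }S\in E[2],
\]
the second equation being the definition of the Weil pairing
\cite[III, \S8]{Si}.

Put $x=(t_T(X))_T$. Then $x^2=f(P)$, and for $\sigma\in G_v$ we have
$(\s x)_T=t_T(\s X)=e_2(\s X-X,T)\,x_T$. By \eqref{sum} and~\eqref{carry},
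the coboundary of the cochain $\sigma\mapsto x^{n_\sigma}$ therefore sends
$(\sigma,\tau)$ to
\[
(\s x/x)^{\s n_\tau}\cdot x^{(dn)_{\sigma,\tau}}
= e_2(\s X-X,\s\xi_\tau)\cdot f(P)^{c_{\sigma,\tau}} .
\]
The first factor on the right is $(dX\cup_e\xi)_{\sigma,\tau}$, and it is its
own inverse. So $dX\cup_e\xi$ and $f(P)^c$ have the same class in
$H^2(G_v,\Kbar_v^\times)$.
\end{proof}

\begin{Remark}
The identity~\eqref{sum} is what ties the argument to the prime $2$. For an
odd prime $p$, the sum $\sum_{T\in E[p]}\ell(T)\,T$ vanishes for every linear
form $\ell$ on $E[p]$, so the direct analogue of~\eqref{sum} fails.
\end{Remark}

\section{The main theorem}
\label{main}

\begin{theorem}[Fisher, Schaefer and Stoll]
Let $E$ be an elliptic curve over a number field $K$, and let $m\ge2$. For
all $a\in S^m(K,E)$ and $a'\in S^2(K,E)$, and for all choices made in the
definitions,
\[
\langle a,a'\rangle_{\rm Cas}=\langle a,a'\rangle_2
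=\langle a,a'\rangle_1=\langle a,a'\rangle_{\rm CT}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{local} with $b=f(P_v)$ identifies the factor at $v$
in~\eqref{Cas} with the term at $v$ in Lemma~\ref{global}. Hence almost all
factors are trivial, and
$\langle a,a'\rangle_{\rm Cas}=\langle a,a'\rangle_{\rm CT}$.

Now take any $\pi$ and $X_v$ as in~\eqref{two}, and scale $f$ as in
Lemma~\ref{cover}; it remains equivariant and still satisfies~\eqref{f}.
Adding a point $Q\in E(K_v)$ to $X_v$ leaves $dX_v$ unchanged and moves
$\pi(X_v)$ by $2Q$. As $2E(K_v)$ is infinite, we may assume that
$P_v=\pi(X_v)$ is not a zero or pole of any $f_T$. Lemmas~\ref{cover}
and~\ref{global} then give
$\langle a,a'\rangle_2=\langle a,a'\rangle_{\rm CT}$. By
Proposition~\ref{onetwo} the same holds for $\langle a,a'\rangle_1$.
\end{proof}

\end{document}
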